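\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}{Definition}
\newtheorem{prob}{Problem}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gp}{G^r_{n,p}}

\title{Sharp Random Tur\'an Theorems for Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F^{(r)}$ be the $r$-uniform expansion of a strictly balanced Sidorenko graph $F$, such as an even cycle or $K_{s,t}$. For $r\ge 1000|F|^3$ and every $p$ above the deletion threshold, we determine asymptotically the size of a largest $F^{(r)}$-free subgraph of the random hypergraph $\Gp$. We also find a sharp threshold at which the largest subgraphs change structure. Below it every vertex lies in a vanishing proportion of their edges, and above it boundedly many vertices cover almost all of their edges. The main tool is an entropy inequality which takes the place of balanced supersaturation.
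\end{abstract}

\section{Introduction}

The \emph{Tur\'an number} $\ex(n,H)$ of an $r$-graph $H$ is the largest size of an $H$-free $r$-graph on $n$ vertices. We write $\Gp$ for the $r$-graph on $[n]$ in which each $r$-set is an edge independently with probability $p$. The \emph{random Tur\'an number} $\ex(\Gp,H)$ is the largest size of an $H$-free subgraph of $\Gp$.

When $H$ is not $r$-partite, Conlon and Gowers \cite{CG} and Schacht \cite{Sch} found the order of the threshold above which $\ex(\Gp,H)=(1+o(1))p\cdot\ex(n,H)$. In several cases sharp thresholds for the structure of the largest subgraphs have also been studied; see for example \cite{DK,Hos}. For $r$-partite $H$ the known results are far coarser. Most of those with $r\ge3$ concern the following hypergraphs.

\begin{defn}
The \emph{expansion} $F^{(r)}$ of a graph $F$ is the $r$-graph formed by adding $r-2$ private vertices to each edge of $F$.
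\end{defn}

Let $F$ have $v$ vertices and $k$ edges, and put $\alpha=\frac{v-2}{k-1}$. We call $F$ \emph{strictly balanced} if every proper subgraph $F'$ with at least two edges has $v(F')-2>\alpha(|F'|-1)$. We call $F$ \emph{Sidorenko} if its homomorphism density satisfies $t_F(W)\ge(\int W)^k$ for all symmetric $W\ge0$. Sidorenko graphs are bipartite, although the converse has recently been disproved \cite{OAI}. Even cycles and complete bipartite graphs containing a cycle have both properties.

Mubayi and Yepremyan \cite{MY} and Nie \cite{Nie} found the exponent of the random Tur\'an number for expansions of even cycles with $r\ge4$. Nie and Spiro then proved a general theorem, whose graph case is as follows. Here a.a.s.\ means with probability tending to $1$.

\begin{thm}[\cite{NS1}]\label{thm:old}
Let $F$ be a strictly balanced Sidorenko graph containing a cycle. If $r>2k^2v$ and $p\gg n^{2-r-\alpha}$, then a.a.s.
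\[\ex(\Gp,F^{(r)})=\max\{\Theta(pn^{r-1}),\ n^{2-\alpha}(\log n)^{\Theta(1)}\}.\]
\end{thm}

In \cite{NS2} they reached $r\ge 2s/3+2$ for $K_{s,t}$ with $t\ge s\ge3$, again up to logarithmic factors. These results do not give the order of magnitude in the middle range, the threshold at which stars take over, or the structure of the largest subgraphs. We settle all three questions for the graphs of Theorem~\ref{thm:old} and large $r$. Define
\[m_0=\left(\frac{\aut(F)}{r^k(r-1)^k}\right)^{\frac1{k-1}}n^{2-\alpha},\qquad \omega=\frac{p\binom nr}{m_0},\qquad \sigma=\min_I\big(|I|+|F-I|\big),\]
where $I$ ranges over the independent sets of $F$ and $|F-I|$ counts edges. Thus $\sigma$ is the crosscut number of $F^{(r)}$ in the sense of Frankl and F\"uredi \cite{FF}. If $s$ is the size of the smaller color class of $F$, then $2\le\sigma\le s$, with $\sigma=s$ whenever $F$ has a matching of size $s$.

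\begin{thm}\label{thm:main}
Let $F$ be a strictly balanced Sidorenko graph with $k$ edges which contains a cycle, and let $r\ge1000k^3$. If $\omega\to\infty$, then a.a.s.
\[\ex(\Gp,F^{(r)})=(1+o(1))\max\left\{m_0(\log\omega)^{\frac1{k-1}},\ (\sigma-1)p\binom n{r-1}\right\}.\]
\end{thm}

For $p\gg n^{-r}$ and $\omega\to0$ the answer is $(1+o(1))p\binom nr$ by deletion, so only the window $\omega=\Theta(1)$ is left out. For $C_{2\ell}$ we have $k=2\ell$, $\aut(F)=4\ell$ and $\sigma=\ell$. For $K_{s,t}$ with $2\le s\le t$ we have $k=st$ and $\sigma=s$. The power $1/(k-1)$ of the logarithm is the one found by Kohayakawa, Kreuter and Steger \cite{KKS} for even cycles in random graphs.

The two terms of the maximum agree asymptotically at
\[p^*=\frac{m_0(\log n)^{1/(k-1)}}{(\sigma-1)\binom n{r-1}}.\]
Hence $p^*$ is a sharp threshold for $\ex(\Gp,F^{(r)})=(1+o(1))p\cdot\ex(n,F^{(r)})$. The structure of the largest subgraphs changes abruptly at this point.

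\begin{thm}\label{thm:structure}
In the setting of Theorem~\ref{thm:main}, for every $\eps>0$ there are $\delta,K>0$ such that a.a.s.\ the following holds for every $F^{(r)}$-free $G\subseteq\Gp$ with $|G|\ge(1-\delta)\ex(\Gp,F^{(r)})$.
\begin{itemize}
\item[(a)] If $p\ge(1+\eps)p^*$, then some set of at most $K$ vertices meets all but $\eps|G|$ edges of $G$. When $\sigma=s$ one can take $K=s-1$.
\item[(b)] If $p\le(1-\eps)p^*$, then no vertex lies in more than $\eps|G|$ edges of $G$.
\end{itemize}
\end{thm}

Our theorems need large uniformity, as Theorem~\ref{thm:old} does. They do not extend the range of $r$ obtained in \cite{NS2}.

\subsection{Proof Outline}

A random $r$-graph with $m$ edges contains about $\mu(m)=m(m/m_0)^{k-1}$ copies of $F^{(r)}$. The Poisson heuristic predicts that it contains none with probability $e^{-(1+o(1))\mu(m)}$, and a first moment calculation then gives $m_0(\log\omega)^{1/(k-1)}$. We must justify this when $\mu(m)$ is as large as $m\log n$, where Janson's inequality and the usual container arguments are too weak.

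\textbf{The entropy inequality}. We reveal the edges of a random $F^{(r)}$-free hypergraph in random order. The loss of entropy has as its second difference the mutual information between the next two edges. This is at least the probability that two conditionally independent samples would complete a copy of $F$, and Sidorenko's inequality bounds that probability from below. The use of conditioning and relative entropy is in the spirit of the work of Kozma and Samotij on lower tails \cite{KS}. We need all conditional distributions to be nearly bounded, which we arrange by erasing a few vertices from the edges. Erasing is affordable because $r$ is large.

\textbf{The upper bound}. The inequality bounds the number of edges which avoid the vertices of high degree. The other edges form stars. We show that the two parts must essentially use disjoint sets of vertices, which is why the answer is a maximum rather than a sum.

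\textbf{The lower bound}. The same inequality gives a differential inequality for a partition function, and this shows that the Poisson count is attained. A third application shows that the resulting family is spread, so $\Gp$ contains most of one of its members.

\section{Preliminaries}

\subsection{Definitions and Conventions}

Fix $F$ and $r$ as in Theorem~\ref{thm:main}, and set
\[N=\binom nr,\qquad R=r(r-1),\qquad\gamma=\frac1{4k},\qquad\eta=\frac1{100k^2}.\]
Note that $r\eta\ge10k$ and $k\eta=\gamma/25$. As $F$ is strictly balanced and has a cycle, $4\le v\le k$ and $1-\alpha\ge1/k$. Moreover,
\begin{equation}\label{eq:bal}
v(F')-\alpha|F'|\ge2-\alpha+1/k\qquad\text{whenever }F'\subseteq F\text{ and }2\le|F'|<k,
\end{equation}
since $v(F')-2-\alpha(|F'|-1)$ is a positive multiple of $1/(k-1)$. Deleting a leaf would violate \eqref{eq:bal}, so $F$ has minimum degree at least $2$.

The integer $m$ always satisfies $n^{2-\alpha}/\log^2n\le m\le n^{2-\alpha}\log n$. We put
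\[\pi=\frac{k!\,n^v}{\aut(F)}\Big(\frac R{n^2}\Big)^k,\qquad\mu(m)=\frac{\pi m^k}{k!}=m\Big(\frac m{m_0}\Big)^{k-1}.\]
Logarithms are natural. Error terms may depend on $F$, $r$ and any parameter described as fixed, and are uniform in everything else.

A \emph{row} is an element of $([n]\cup\{*\})^r$, and a \emph{list} is a sequence of rows, by default $m$ of them. Its positions are called \emph{slots}. A slot holding $*$ is \emph{empty}, and $|y|$ is the number of non-empty slots of $y$. A list is \emph{full} if it has no empty slot, and \emph{proper} if its rows are orderings of distinct $r$-sets.

A \emph{labeled copy} in $y$ of a spanning subgraph $F'\subseteq F$ consists of an injection $\phi:V(F)\to[n]$, distinct rows for the edges of $F'$, and for each edge two slots of its row holding the images of its ends. A \emph{copy} of $F$ is a labeled copy up to automorphism. We write $\#(y)$ for the number of copies, and call $y$ \emph{$F$-free} if $\#(y)=0$. The rows of a proper $F$-free list form an $F^{(r)}$-free $r$-graph.

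For a random list $Y$ and disjoint sets $I,J$ of row indices, define the \emph{cost}
\[C(Y_I\mid Y_J)=\E|Y_I|\log n-H(Y_I\mid Y_J),\]
where $H$ is Shannon entropy. Cost obeys the chain rule and is non-decreasing in $J$. It is at least $-r|I|$, and it is non-negative for full lists. We also set
\[\theta(Y)=1-\frac{\E|Y|}{rm},\qquad\Psi(Y)=C(Y)+\theta(Y)\,\eta rm\log n.\]
Thus $\Psi$ charges $\eta\log n$ for each empty slot.

An \emph{erasure} of $X$ is a random list $Y$, coupled with $X$, each of whose slots is empty or agrees with $X$. Revealing the set of erased slots takes at most $rm$ units of entropy, and each erased value takes at most $\log n$. Therefore
\begin{equation}\label{eq:erase}
C(Y_I\mid Y_J)\le C(X_I\mid X_J)+rm.
\end{equation}

\subsection{Smooth Lists}

\begin{defn}
A random list $Y$ is \emph{smooth} if $\Pr[Y=y]\le n^{\eta-1}\Pr[Y=y']$ whenever $y'$ arises from $y$ by emptying one non-empty slot. It is \emph{exchangeable} if its law is invariant under permuting rows.
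\end{defn}

Iterating the definition shows that a smooth list has the following property.
\begin{itemize}
\item[(S)] Conditionally on any other slots, $q$ given slots take $q$ given values in $[n]$ with probability at most $n^{-(1-\eta)q}$.
\end{itemize}

\begin{lem}\label{lem:smooth}
For every random list $X$, a uniformly random reordering of its rows has a smooth exchangeable erasure $Y$ with $\Psi(Y)\le\Psi(X)$.
\end{lem}
\begin{proof}
Reordering does not decrease entropy, so we may assume $X$ is exchangeable. The laws of the erasures of $X$ form a compact convex set on which $\Psi$ is strictly convex. The minimizer $Y$ is therefore unique, and hence exchangeable. If $\Pr[Y=y]>0$, then moving mass from $y$ to $y'$ gives another erasure and changes $\Psi$ at the rate
\[-(1-\eta)\log n+\log\Pr[Y=y']-\log\Pr[Y=y].\]
This rate is non-negative, which is the required inequality.
\end{proof}

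\subsection{The Entropy Inequality}

\textbf{Intuition}. Given the first $j$ rows, the pairs in the next row are distributed according to a bounded kernel $W_j$. The first lemma below says that the density of $F$ in $W_j$ barely depends on $j$. The second says that, when counting copies of $F$, we may replace $k-2$ independent samples from $W_j$ by actual rows.

\textbf{Formal Details}. A \emph{kernel} is a symmetric function on $[n]^2$, and all its norms and integrals use the uniform probability measure. For a row $g$, let $\widehat g(x,x')$ be $n^2/R$ times the number of ordered pairs of distinct slots of $g$ holding $(x,x')$. Given an ordering $e_1,\dots,e_k$ of the edges of $F$ and a set $\Phi$ of maps $V(F)\to[n]$, put
\[t_\Phi(U_1,\dots,U_k)=n^{-v}\sum_{\phi\in\Phi}\prod_{l=1}^kU_l(\phi(e_l)).\]
Taking all maps and all $U_l=U$ gives $t_F(U)$.

For the rest of this subsection $Y$ is smooth and exchangeable. For $0\le j<m$ let
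\[W_j=\E[\widehat Y_{j+1}\mid Y_{\le j}],\qquad t(Y)=\E\,t_F(W_{\lfloor m/2\rfloor}).\]
The $W_j$ form a martingale, and $0\le W_j\le n^{2\eta}$ by (S). Also $\E\int W_j\ge1-2\theta(Y)$, since this is the probability that two random slots of a row are non-empty.

\begin{lem}\label{lem:stat}
If $j$ and $m-j$ are both at least $mn^{-\gamma}$, then $\E\,t_F(W_j)=t(Y)+O(n^{-\gamma})$.
\end{lem}

\begin{lem}\label{lem:transfer}
All but $O(m/\log n)$ indices $j$ satisfy $m/\log n\le j\le m-m/\log n$ and
\[\E\,t_\Phi(\widehat Y_{j+1},\dots,\widehat Y_{j+k-2},W_{j+k-2},W_{j+k-2})=\E\,t_\Phi(W_j,\dots,W_j)+O(n^{-\gamma})\]
for every $\Phi$ and every ordering of the edges. We call these indices \emph{typical}.
\end{lem}

The following is our main tool. Here $x_+=\max\{x,0\}$.

\begin{prop}\label{prop:entropy}
For all $\beta>0$ and $0\le l\le m$,
\[C(Y_{>l}\mid Y_{\le l})+\beta\,\E\#(Y)\ge(1-e^{-\beta})\big(t(Y)-o(1)\big)_+\big(\mu(m)-\mu(l)-o(\mu(m))\big)_+-rm.\]
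\end{prop}

These three statements are proved in Section~\ref{sec:entropy}. We now record what they give for $F$-free lists.

\begin{cor}\label{cor:cost}
Suppose $\mu=\mu(m)\le2m\log n$.
\begin{itemize}
\item[(a)] If $Y$ is smooth, exchangeable and $F$-free, then $\Psi(Y)\ge(1+3k\theta(Y)-o(1))\mu-rm$.
\item[(b)] If $X$ is a full $F$-free random list, then $C(X)\ge(1-o(1))\mu-rm$.
\item[(c)] If in addition $X$ is exchangeable, $m\gg m_0$ and $C(X)\le(1+o(1))\mu$, then $C(X_{\le l})\le\mu(l)+o(\mu)$ for all $l$.
\end{itemize}
\end{cor}
\begin{proof}
The inequalities of Sidorenko and Jensen give $t(Y)\ge1-2k\theta(Y)$. Since $\eta rm\log n\ge5k\mu$, part (a) follows from Proposition~\ref{prop:entropy} with $l=0$ and $\beta\to\infty$. Part (b) follows from (a) and Lemma~\ref{lem:smooth}.

In (c) we have $m=o(\mu)$. By (a), the erasure $Y$ from Lemma~\ref{lem:smooth} has $\theta(Y)=o(1)$, so $t(Y)\ge1-o(1)$. Proposition~\ref{prop:entropy} and \eqref{eq:erase} give $C(X_{>l}\mid X_{\le l})\ge\mu-\mu(l)-o(\mu)$. Now apply the chain rule.
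\end{proof}

\subsection{Auxiliary Results}

We use two known results, both only for the stars. The first is supersaturation \cite{ES}: for every $q$-partite $q$-graph $H$ and $\xi>0$, a $q$-graph with $n$ vertices and at least $\xi n^q$ edges contains $\Omega(n^{v(H)})$ copies of $H$ when $n$ is large. The second is the container theorem.

\begin{thm}[\cite{BMS,ST}]\label{thm:cont}
Fix $q\ge2$ and $c,\delta>0$. Let $\mathcal H$ be a non-empty $q$-graph on $V$ and let $0<\tau<1/2$. Suppose that for $1\le l\le q$ every $l$-set lies in at most $c\tau^{l-1}|\mathcal H|/|V|$ edges. Then there are $\exp(O(\tau|V|\log(1/\tau)))$ subsets of $V$, each spanning at most $\delta|\mathcal H|$ edges, such that every independent set lies in one of them.
\end{thm}

\section{Proof of the Main Results}

Throughout this section $\omega\to\infty$, and we write
\[M=m_0(\log\omega)^{1/(k-1)},\qquad S=(\sigma-1)p\binom n{r-1}.\]
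Until the last step we assume $p\le2p^*$. Then $\log\omega\le(1+o(1))\log n$ and $S=O(M)$.

\subsection{Counting from Above}

For $A\subseteq[n]$, an \emph{$A$-rooted piece} is a copy of $(F-u)^{(r)}$, for some $u\in V(F)$, in which the neighbors of $u$ lie in $A$.

\begin{prop}\label{prop:above}
Fix $K$ and $\xi>0$. Let $A_1,\dots,A_K\subseteq[n]$ and $\xi\le b\le1$ satisfy $|\bigcup A_i|\ge(1-b)n$, and suppose $b^{v-2k}\mu(m)\le5m\log n$. Consider the $F^{(r)}$-free $r$-graphs on $[n]$ with $m$ edges, maximum degree at most $mn^{-\gamma}$, and no $A_i$-rooted piece for any $i$. Their number is at most
\[\binom Nm\exp\big(-(1-o(1))b^{v-2k}\mu(m)+O(m)\big).\]
\end{prop}
\begin{proof}
Let $\mathcal X$ be the set of proper lists whose rows form such an $r$-graph, and assume it is non-empty. Each $r$-graph gives $m!(r!)^m$ lists, so it suffices to prove
\begin{equation}\label{eq:goal}
rm\log n-\log|\mathcal X|\ge(1-o(1))b^{v-2k}\mu(m)-rm.
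\end{equation}

We begin with a density-restoring step of the kind used in \cite{GLMWZ}. Choose a maximal set $J$ of slots on which at least an $n^{-(1-\eta)|J|}$ proportion of $\mathcal X$ take the same values. Let $X$ be uniform among these lists, and let $Z$ be $X$ with the slots in $J$ emptied. By maximality, any $q$ slots outside $J$ take given values with probability at most $n^{-(1-\eta)q}$. Also $H(Z)\ge\log|\mathcal X|-(1-\eta)|J|\log n$, so $\Psi(Z)$ is at most the left side of \eqref{eq:goal}. Let $Y$ be given by Lemma~\ref{lem:smooth} applied to $Z$. It suffices to bound $\Psi(Y)$ from below.

Call a labeled copy in $Z$ \emph{clean} if the remaining slots of its rows hold, in $X$, distinct vertices outside the image of $\phi$. A clean labeled copy of $F'$ is a copy of $F'^{(r)}$.

\begin{claim}\label{cl:clean}
For a spanning subgraph $F'\subseteq F$, the expected number of labeled copies of $F'$ in $Z$ which are not clean is at most $n^{-\gamma+3k\eta+o(1)}\,n^v(m/n^2)^{|F'|}$.
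\end{claim}
\begin{proof}
Summing over rows, slots and $\phi$ bounds the expected number of all labeled copies by $O(n^{2k\eta}n^v(m/n^2)^{|F'|})$. Each way of being unclean saves a further factor. A slot outside $J$ which repeats another value saves $n^{2\eta-1}$. A slot in $J$ holding a value of $\phi$ determines that value, and saves $n^{-1}$. Two slots in $J$ with equal values save $O(n^{-\gamma})$, because the degree condition allows only $rm^2n^{-\gamma}$ such pairs of rows.
\end{proof}

No labeled copy of $F$ in $Z$ is clean, so $\E\#(Y)\le n^{-\gamma/2}\mu(m)$.

\begin{claim}
For each $i$, the expected mass of $W_j$ on pairs meeting $A_i$ is $o(1)$.
\end{claim}
\begin{proof}
This mass does not depend on $j$, so take $j$ typical. Suppose it is at least a constant $\delta>0$. Apply Sidorenko's inequality to the restriction of $W_j$ to pairs meeting $A_i$. The maps which contribute send a vertex cover of $F$ into $A_i$, and so send the neighborhood of some vertex into $A_i$. Non-injective maps contribute $O(n^{2k\eta-1})$. Hence there is a vertex $u$ such that $\E\,t_\Phi(W_j,\dots,W_j)\ge\delta^k/(2v)$, where $\Phi$ is the set of injections sending the neighbors of $u$ into $A_i$.

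Order the edges so that the last two contain $u$, and let $F'$ be $F$ without these two edges. By Lemma~\ref{lem:transfer}, the bound on $W_{j+k-2}$ and exchangeability, $Y$ contains in expectation $\Omega(n^{-4\eta}n^v(m/n^2)^{k-2})$ labeled copies of $F'$ with $\phi\in\Phi$. So does $Z$. By Claim~\ref{cl:clean} one of them is clean with positive probability. It contains an $A_i$-rooted piece, a contradiction.
\end{proof}

Let $B=[n]\setminus\bigcup A_i$ and $\theta=\theta(Y)$. The expected mass of $W_j$ on $B\times B$ is at least $1-2\theta-o(1)$, and $|B|\le bn$. Sidorenko's inequality on $B$ gives $t(Y)\ge b^{v-2k}(1-2k\theta-o(1))$. Proposition~\ref{prop:entropy} with $l=0$ and $\beta=\log n$ now yields
\[\Psi(Y)\ge(1-2k\theta-o(1))b^{v-2k}\mu(m)+10k\theta m\log n-rm.\]
The terms involving $\theta$ have a non-negative sum, which proves \eqref{eq:goal}.
\end{proof}

\subsection{Counting from Below}

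\textbf{Intuition}. We penalize each copy of $F$ by a factor $e^{-\beta}$ and let $\beta$ grow. The derivative of the free energy is controlled by $t(Y)$, about which we know nothing directly. However, Proposition~\ref{prop:entropy} bounds $t(Y)$ by the free energy itself.

\textbf{Formal Details}.

\begin{prop}\label{prop:below}
If $m\gg m_0$ and $\mu(m)\le\frac32m\log n$, then there are at least $n^{rm}e^{-(1+o(1))\mu(m)}$ proper $F$-free lists.
\end{prop}
\begin{proof}
We work under the weaker hypothesis $\mu=\mu(m)\le2m\log n$ and rescale at the end. Give a row $g$ the weight $w(g)=n^{-|g|-\eta(r-|g|)}$. For $\beta\ge0$ let $Y$ have the law
\[P(y)=e^{f(\beta)}\,e^{-\beta\#(y)}\prod_iw(y_i),\]
where $f(\beta)$ normalizes the measure. Emptying a slot creates no copies, so $Y$ is smooth. It is also exchangeable, and direct computation gives
\[f(\beta)=\Psi(Y)+\beta\,\E\#(Y),\qquad f'(\beta)=\E\#(Y).\]
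Jensen's inequality over the full lists gives $f(\beta)\le\beta\mu$.

\begin{claim}\label{cl:cavity}
$\E\#(Y)\le(1+o(1))e^{-\beta}(t(Y)+o(1))\mu$, uniformly in $\beta$.
\end{claim}
\begin{proof}
We use the following observation twice. If a probability measure is reweighted by a factor in $[0,1]$ which equals $1$ outside an event of probability $\delta$, then it moves by at most $\delta$ in total variation.

For $i<m$, let $\nu_i$ be the random probability measure on rows with
\[\nu_i(g)\propto w(g)\exp\big(-\beta\#(Y_{\le i},g)\big),\]
and let $V_i=\sum_g\nu_i(g)\widehat g$. Each $\nu_i$ satisfies (S), so $V_i\le n^{2\eta}$.

Let $U$ count the copies using at least two of the last $k$ rows, and let $U_0\le U$ count those using all of them. Define $P'\propto e^{\beta U}P$, with expectation $\E'$. Under $P'$ the last $k$ rows are independent samples from $\nu_{m-k}$, given the other rows. The law $P'$ is smooth, so
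\[\E'U=O(m^{k-2}n^{v-2k+2k\eta})\le n^{-1/2}.\]
Thus $P$ and $P'$ are within $n^{-1/2}$ in total variation. Since $U_0e^{-\beta U}\le e^{-\beta}U_0$, we get
\[\E U_0=\frac{\E'[U_0e^{-\beta U}]}{\E'e^{-\beta U}}\le(1+o(1))e^{-\beta}\pi\,\E't_F(V_{m-k})\le(1+o(1))e^{-\beta}\pi\big(\E\,t_F(V_{m-k})+o(1)\big).\]
As $\E\#(Y)=\binom mk\E U_0$, it remains to show that $\E\,t_F(V_{m-k})=t(Y)+o(1)$.

The closeness of $P$ and $P'$ gives $\E\|W_{m-k}-V_{m-k}\|_1=O(n^{-1/2})$. Let $j=m-\lceil mn^{-\gamma}\rceil$. The measure $\nu_{m-k}$ is a reweighting of $\nu_j$, by a factor which equals $1$ unless the new row lies in a copy with one of the rows $j+1,\dots,m-k$. By (S), the expected $\nu_j$-measure of this event is $O((m-j)m^{k-2}n^{v-2k+2k\eta})$. Hence $V_{m-k}$ and $W_{m-k}$ are both within expected $L^1$-distance $n^{2k\eta-\gamma+o(1)}$ of $V_j$. So is $W_j=\E[W_{m-k}\mid Y_{\le j}]$, because $V_j$ depends only on $Y_{\le j}$. All these kernels are at most $n^{2\eta}$, and therefore
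\[\E|t_F(V_{m-k})-t_F(W_j)|\le n^{4k\eta-\gamma+o(1)}=o(1).\]
Lemma~\ref{lem:stat} finishes the proof.
\end{proof}

Proposition~\ref{prop:entropy} gives $f(\beta)\ge(1-e^{-\beta})(t(Y)-o(1))(1-o(1))\mu-rm$. Combining this with the claim, we find $\eps_n\to0$ such that $\psi=f+\eps_n\mu$ is positive and
\[\frac{\psi'(\beta)}{\psi(\beta)}\le(1+o(1))\frac{e^{-\beta}}{1-e^{-\beta}}\qquad\text{for all }\beta>0.\]
Integrating from a fixed $\beta_0>0$ to infinity gives $f(\infty)\le(1+o(1))\beta_0\mu/(1-e^{-\beta_0})$. Since $\beta_0$ is arbitrary, $f(\infty)\le(1+o(1))\mu$.

At $\beta=\infty$ the list $Y$ is smooth, exchangeable and $F$-free, with $\Psi(Y)=f(\infty)$. Corollary~\ref{cor:cost}(a) forces $\theta(Y)=o(1)$. By (S), in expectation only $o(m)$ rows repeat a vertex or are a reordering of another full row. Fix $\xi>0$ and let $m'=\lceil(1-\xi)m\rceil$. With probability at least $1/2$, some $m'$ rows of $Y$ form a proper list. If there are $zn^{rm'}$ proper $F$-free lists with $m'$ rows, then, since all rows together have weight at most $2^r$,
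\[\tfrac12e^{-f(\infty)}\le2^m2^{rm}z.\]
So $z\ge\exp(-(1+O(\xi))\mu(m'))$. As $\xi$ is arbitrary, the result follows.
\end{proof}

\subsection{Finding a Large Subgraph}

A large family need not have a member inside $\Gp$. We first show that this family is spread.

\begin{lem}\label{lem:spread}
Let $m$ be as in Proposition~\ref{prop:below}, fix $\eps>0$, and put $\lambda=\exp((1+\eps)\mu(m)/m)$. There is a random $F^{(r)}$-free $r$-graph $G$ with $m$ edges such that $\Pr[T\subseteq G]\le2(\lambda m/N)^{|T|}$ for every set $T$ of at least $\eps m$ edges.
\end{lem}
\begin{proof}
Write $\mu=\mu(m)$, and let $X$ be a uniformly random proper $F$-free list. Call a set $J$ of at least $\eps m$ rows \emph{heavy} for a list $x$ if $\Pr[X_J=x_J]>(\lambda n^{-r})^{|J|}$. We claim that $X$ has a heavy set with probability less than $1/2$. Conditioning on there being none then proves the lemma, since the edges of $T$ can be placed in a list in at most $(r!\,m)^{|T|}$ ways.

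Suppose the claim fails. Then some fixed $J$ is heavy with probability at least $2^{-m-1}$. Let $X'$ be $X$ conditioned on this event. Proposition~\ref{prop:below} gives $C(X')\le(1+o(1))\mu$. There are fewer than $(n^r/\lambda)^{|J|}$ heavy values of $x_J$, so
\begin{equation}\label{eq:heavy}
C(X'_J)\ge(1+\eps)|J|\mu/m.
\end{equation}

Apply Corollary~\ref{cor:cost}(c) to a random reordering of $X'$. The law of $X'$ is invariant under permutations preserving $J$, and revealing the positions to which $J$ is sent takes at most $m$ units of entropy. It follows that a uniformly random set $I$ of $l$ rows has $\E_I\,C(X'_I)\le\mu(l)+o(\mu)$. On the other hand, every set $I$ has $C(X'_I)\ge\mu(|I|)-o(\mu)$. This is Corollary~\ref{cor:cost}(b) when $|I|\ge m/\log n$, and is trivial otherwise.

Fix an integer $L>2k/\eps$. Take a uniformly random chain $I_0\subset\dots\subset I_L$ with $|I_i|=\lfloor im/L\rfloor$, and put $J_i=J\cap(I_i\setminus I_{i-1})$. By the chain rule and monotonicity,
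\[C(X'_J)=\sum_{i=1}^LC(X'_{J_i}\mid X'_{J\cap I_{i-1}})\le\sum_{i=1}^L\big(C(X'_{I_i})-C(X'_{I_i\setminus J_i})\big).\]
Average over the chain and use the two bounds above and the convexity of $\mu$. This gives
\[C(X'_J)\le\frac{|J|}L\sum_{i=1}^L\mu'(im/L)+o(\mu)\le\Big(1+\frac kL\Big)\frac{|J|\mu}m+o(\mu),\]
which contradicts \eqref{eq:heavy}.
\end{proof}

\begin{prop}\label{prop:lower}
If $p\le2p^*$, then a.a.s.\ $\ex(\Gp,F^{(r)})\ge(1-o(1))M$.
\end{prop}
\begin{proof}
Fix a small $\eps>0$ and let $m=\lfloor(1-\eps)M\rfloor$. Let $\mathcal G$ be the support of the distribution in Lemma~\ref{lem:spread}, and put $\kappa=\lambda m/N$. Then
\[\kappa/p\le\omega^{(1+\eps)(1-\eps)^{k-1}-1}\log\omega\to0.\]

We use the minimal fragment argument of Park and Pham \cite{PP}. Call an $r$-graph $H$ \emph{bad} if every member of $\mathcal G$ has at least $\eps m$ edges outside $H$. For bad $H$ and $G\in\mathcal G$, choose a smallest set $T$ of the form $G'\setminus H$ with $G'\in\mathcal G$ and $G'\subseteq G\cup H$. Let $\mathcal T(H)$ be the family of chosen sets. Every $G$ contains one of them, so $\sum_{T\in\mathcal T(H)}2\kappa^{|T|}\ge1$.

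By minimality, $T$ lies in every member of $\mathcal G$ contained in $H\cup T$, and there is such a member. Thus each $r$-graph equals $H\cup T$ for at most $2^m$ pairs $(H,T)$. Also $\Pr[\Gp=H]\le p^{-|T|}\Pr[\Gp=H\cup T]$. Summing gives
\[\Pr[\Gp\text{ is bad}]\le2^{m+1}(\kappa/p)^{\eps m}\to0.\]
So a.a.s.\ $\Gp$ contains at least $(1-\eps)m$ edges of a member of $\mathcal G$.
\end{proof}

\subsection{Stars}

Given an $r$-graph $G$ and a vertex $w$, let $A_w$ be the set of $x\ne w$ such that $G$ has $rk$ edges which contain $\{w,x\}$ and are otherwise disjoint. As $F^{(r)}$ has fewer than $rk$ vertices, such pairs can be expanded greedily when building a copy of $F^{(r)}$.

We may assume that every triple lies in at most $\log n$ edges of $\Gp$. This holds a.a.s., since $pn^{r-3}\le n^{-\alpha+o(1)}$. Consequently, for $G\subseteq\Gp$, only $O(n\log n)$ edges through $w$ contain a vertex outside $A_w\cup\{w\}$.

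\begin{lem}\label{lem:stars}
Fix $K$ and $\xi>0$. A.a.s., for every $F^{(r)}$-free $G\subseteq\Gp$ and every set $L_0$ of at most $K$ vertices, at most $a^{r-1}S+O(\xi M)$ edges of $G$ meet $L_0$, where $an=|\bigcup_{w\in L_0}A_w|$. The implied constant does not depend on $K$ or $\xi$.
\end{lem}
\begin{proof}
Fix $L_0$ and the sets $A_w$, for which there are $e^{O(n)}$ choices. Let $\Omega$ consist of the $r$-sets $\{w\}\cup g$ with $w\in L_0$ and $g\subseteq A_w\setminus L_0$. Only $O(n\log n)=o(M)$ edges of $G$ meet $L_0$ and lie outside $\Omega$.

Choose an independent set $I$ attaining $\sigma$, and let $F_0$ be the graph formed by the $q=\sigma-|I|$ edges of $F-I$. Call a sequence $w_1,\dots,w_\sigma$ of distinct vertices of $L_0$ \emph{rich} if $B=\bigcap A_{w_i}\setminus L_0$ has at least $rk$ vertices. A \emph{configuration} is obtained from a rich sequence and a copy of $F_0^{(r-1)}$ inside $B$ by adding $w_i$ to the $i$th edge for each $i\le q$. The $r$-graph $G$ contains no configuration. Otherwise we could send $I$ to $w_{q+1},\dots,w_\sigma$, place the remaining vertices of $F$ in $B$, and expand greedily. In particular, if $q=0$ there is no rich sequence.

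Call $D\subseteq\Omega$ \emph{large} if $|D|>(\sigma-1)\binom{an}{r-1}+\xi n^{r-1}$. If $D$ is large, then by the pigeonhole principle some $\sigma$ vertices $w$ share a positive proportion of all $(r-1)$-sets $g$ with $\{w\}\cup g\in D$. These vertices form a rich sequence. So if $q=0$, then $\Omega$ is not large. If $q\ge1$, supersaturation shows that every large $D$ contains at least $\delta n^h$ configurations, where $h=v(F_0)+(r-3)q$ and $\delta>0$ is a constant.

We claim that $G\cap\Omega$ lies in one of $e^{o(M)}$ fixed sets which are not large. If $\Omega$ is not large, take $\Omega$. If $q=1$, take the elements which are not configurations. Otherwise there are $\Theta(n^h)$ configurations, and by \eqref{eq:bal} any $l$ elements of $\Omega$ lie in $O(\tau^{l-1}n^{h-r+1})$ of them, where $\tau=n^{3-r-\alpha-1/k^2}$. The claim then follows from Theorem~\ref{thm:cont}.

For each of these sets $D$ we have $p|D|=O(M)$. Chernoff's bound gives $|D\cap\Gp|\le p|D|+\xi M$, except with probability $e^{-\Omega(M)}$. A union bound completes the proof.
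\end{proof}

\subsection{Finishing the Proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:structure}]
The edges with exactly one vertex in a fixed $(\sigma-1)$-set contain no $F^{(r)}$, by the definition of $\sigma$. So a.a.s.\ $\ex(\Gp,F^{(r)})\ge(1-o(1))S$. Since $S\ge M$ for $p\ge2p^*$, this and Proposition~\ref{prop:lower} give the lower bound.

Now suppose $p\le2p^*$. Fix a small $\xi>0$ and let $K=\lceil s/\xi\rceil$. A.a.s.\ the conclusion of Lemma~\ref{lem:stars} holds, together with the following.
\begin{itemize}
\item[(i)] For every vertex $w$ and set $B$, at most $(1+\xi)p\binom{|B|}{r-1}+O(n)$ edges of $\Gp$ consist of $w$ and $r-1$ vertices of $B$.
\item[(ii)] For all $A_1,\dots,A_K$, with $b=\max\{\xi,1-|\bigcup A_i|/n\}$ and $m=\lceil(1+\xi)b^{2-\alpha}M\rceil$, none of the $r$-graphs counted in Proposition~\ref{prop:above} lies in $\Gp$.
\end{itemize}
Property (i) follows from Chernoff's bound and a union bound. For (ii), the identity $(2-\alpha)(k-1)=2k-v$ gives
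\[b^{v-2k}\mu(m)=(1+o(1))(1+\xi)^{k-1}m\log\omega,\]
whereas $p^m\binom Nm\le\exp(m\log\omega+O(m))$. There are only $2^{Kn}=e^{o(m)}$ choices of the $A_i$, so Markov's inequality applies.

Let $G\subseteq\Gp$ be $F^{(r)}$-free. We shall prove $|G|=O(M)$, so we may assume $|G|\le n^{2-\alpha}\log n$. Let $L$ be the set of vertices of degree greater than $n^{2-\alpha-3\gamma/2}$. Then $|L|\le n^{2\gamma}$, and so $|L|\,n\log n=o(M)$.

Put $a_w=|A_w|/n$. No $s$ of the sets $A_w$ have $v$ common vertices, as otherwise $G$ would contain $F^{(r)}$. Hence at most $v|L|^s$ vertices lie in $s$ or more of the sets $A_w$ with $w\in L$. Since $|L|^{s+1}\le\sqrt n$, we obtain
\begin{equation}\label{eq:sum}
\sum_{w\in L}a_w\le s-1+o(1).
\end{equation}
Let $L_0=\{w\in L:a_w\ge\xi\}$, so that $|L_0|\le K$, and let $an=|\bigcup_{w\in L_0}A_w|$. We bound three kinds of edges.
\begin{itemize}
\item At most $aS+O(\xi M)$ edges meet $L_0$, by Lemma~\ref{lem:stars}.
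\item At most $O(\xi M)$ edges meet $L\setminus L_0$, by (i) and \eqref{eq:sum}.
\item At most $(1-a)M+O(\xi M)$ edges avoid $L$. Indeed, these edges contain no $A_w$-rooted piece with $w\in L_0$, because sending $u$ to $w$ would extend it to $F^{(r)}$. Their maximum degree is small enough for (ii) to apply, and $b^{2-\alpha}\le1-a+\xi$.
\end{itemize}
Altogether,
\begin{equation}\label{eq:final}
|G|\le aS+(1-a)M+O(\xi M),
\end{equation}
with an implied constant independent of $\xi$. This proves Theorem~\ref{thm:main} for $p\le2p^*$.

Suppose further that $G$ is as in Theorem~\ref{thm:structure}, and choose $\delta$ and $\xi$ small in terms of $\eps$. If $p\le(1-\eps)p^*$, then $S\le(1-\eps+o(1))M$, and \eqref{eq:final} gives $a=O((\delta+\xi)/\eps)$. Thus at most $\eps|G|$ edges meet $L$. The other vertices have degree $o(M)$, which proves (b).

If $p\ge(1+\eps)p^*$, then similarly $1-a=O((\delta+\xi)/\eps)$, so all but $\eps|G|/2$ edges meet $L_0$. Suppose also that $\sigma=s$. Then (i) gives $\sum_{w\in L_0}a_w^{r-1}\ge s-1-\delta'$, where $\delta'=O((\delta+\xi)/\eps)$ is positive. By \eqref{eq:sum}, at most $s-1$ vertices of $L_0$ have $a_w>1-\sqrt{\delta'}$, and the other $a_w$ sum to at most $2\sqrt{\delta'}$. By (i) again, those other vertices meet at most $\eps|G|/2$ edges. This proves (a).

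Finally, let $p>2p^*$. Choose an $F^{(r)}$-free $G\subseteq\Gp$ with at least $S/2$ edges, and then keep each edge of $\Gp$ independently with probability $2p^*/p$. This produces $G^r_{n,2p^*}$. By Chernoff's bound, a.a.s.\ the size of $G$, and the number of its edges avoiding any given set of at most $K$ vertices, are multiplied by $2p^*/p$ up to an error $o(|G|p^*/p)$. A counterexample to either theorem at $p$ would therefore give one at $2p^*$, with adjusted constants.
\end{proof}

\section{Proof of Proposition~\ref{prop:entropy}}\label{sec:entropy}

In this section $Y$ is smooth and exchangeable. We begin with the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:stat}]
Let $\|U\|_\square=\max_{A,B}|n^{-2}\sum_{A\times B}U|$. Write $\widehat Y_I$ for the average of $\widehat Y_i$ over $i\in I$. Given the multiset of all rows, the rows in $I$ are a uniformly random sample, and each row contributes a number in $[0,1]$ to each rectangle $A\times B$. Hoeffding's inequality for sampling without replacement, with a union bound over $4^n$ rectangles, gives
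\[\E\|\widehat Y_I-\widehat Y_{[m]}\|_\square=O\big(\sqrt{n/|I|}\big).\]
Since $W_j=\E[\widehat Y_{>j}\mid Y_{\le j}]$, convexity gives $\E\|W_j-\widehat Y_{\le j}\|_\square\le\E\|\widehat Y_{>j}-\widehat Y_{\le j}\|_\square$. As $1-\alpha\ge4\gamma$, it follows that
\[\E\|W_j-\widehat Y_{[m]}\|_\square\le n^{-3\gamma/2+o(1)}.\]
The same holds at $\lfloor m/2\rfloor$. Changing one edge at a time shows that kernels with values in $[0,n^{2\eta}]$ satisfy $|t_F(U)-t_F(U')|\le kn^{2k\eta}\|U-U'\|_\square$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Let $\delta_j=\E\|W_{j+1}-W_j\|_2^2$. Martingale increments are orthogonal, so $\sum_j\delta_j\le n^{4\eta}$. Hence all but $O(m/\log n)$ indices $j$ lie in the required range and have $\delta_j,\dots,\delta_{j+k}\le n^{5\eta}/m$. Fix such a $j$, and for $0\le i\le k-2$ put
\[a_i=\E\,t_\Phi(\widehat Y_{j+1},\dots,\widehat Y_{j+i},W_{j+i},\dots,W_{j+i}).\]
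It suffices to show that $a_{i+1}-a_i=O(n^{-\gamma})$ for $i\le k-3$.

By the definition of $W_{j+i}$, its first occurrence in $a_i$ may be replaced by $\widehat Y_{j+i+1}$. We then change the other occurrences to $W_{j+i+1}$ one at a time. With $\Delta=W_{j+i+1}-W_{j+i}$, each change has size at most
\[n^{2k\eta}\,\E\Big[n^{-v}\sum_\phi|\Delta(\phi(e^*))|\prod_{l\le i+1}\widehat Y_{j+l}(\phi(e_l))\Big]\]
for some edge $e^*\notin\{e_1,\dots,e_{i+1}\}$, where the sum is over all maps.

The function $\Delta$ is symmetric in the first $j+i$ rows. So for $l\le i$ we may replace $\widehat Y_{j+l}$ by $\widehat Y_{I_l}$, where $I_1,\dots,I_i$ are disjoint subsets of $[j]$ of size $\lfloor j/k\rfloor$. Each $\widehat g$ is an average over ordered pairs of slots, so we may also fix a pair of slots for each edge. The expectation then has the form $\E\int\Gamma|\Delta|$. Here $\Gamma(x,x')$ counts the ways to choose $\phi$ with $\phi(e^*)=(x,x')$, together with a row of $I_l$ holding $\phi(e_l)$ for each $l\le i$, such that row $j+i+1$ holds $\phi(e_{i+1})$. Each choice has weight $n^{4-v}(n^2/\lfloor j/k\rfloor)^i$.

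To bound $\E\|\Gamma\|_2^2$, consider two such choices. Let $F'$ consist of $e^*$, $e_{i+1}$ and the edges for which they use the same row, without isolated vertices. The two maps agree on $V(F')$, so there are at most $n^{2v-v(F')}$ pairs of maps. By (S), the sum over rows contributes at most $n^{4\eta}$ for an edge with different rows, $n^{\alpha+2\eta+o(1)}$ for an edge $e_l$ with $l\le i$ and a shared row, and $n^{2+2\eta}$ for $e_{i+1}$. The remaining normalization is $n^{2-2v}$. Since $2\le|F'|\le i+2<k$, inequality \eqref{eq:bal} gives
\[\E\|\Gamma\|_2^2\le n^{4k\eta+o(1)}\max_{F'}n^{4-v(F')+\alpha(|F'|-2)}\le n^{4k\eta-1/k+o(1)}\,m.\]
By Cauchy--Schwarz, each change is at most $n^{4k\eta+5\eta/2-2\gamma+o(1)}=O(n^{-\gamma})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
Let $D_j=C(Y_{j+1}\mid Y_{\le j})$. Then $D_0\ge-r$, and by exchangeability
\[D_{i+1}-D_i=I(Y_{i+1};Y_{i+2}\mid Y_{\le i})=:\mathcal I_i\ge0.\]
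Thus
\begin{equation}\label{eq:double}
C(Y_{>l}\mid Y_{\le l})\ge-rm+\sum_{j=l}^{m-1}\sum_{i<j}\mathcal I_i.
\end{equation}

Let $P$ be the law of the first $i+2$ rows. Let $Q$ be the law in which the first $i$ rows are as before and the next two are conditionally independent, with the same conditional marginals. Then $\mathcal I_i$ is the relative entropy of $P$ with respect to $Q$. Let $T$ count the copies using both of the last two rows. The variational formula for relative entropy, applied to $-\beta\mathbf 1_{T\ge1}$, gives
\begin{equation}\label{eq:DV}
\mathcal I_i+\beta\,\E_PT\ge-\log\big(1-(1-e^{-\beta})Q[T\ge1]\big)\ge(1-e^{-\beta})Q[T\ge1].
\end{equation}
Exchangeability gives $\E_PT=\binom i{k-2}\binom mk^{-1}\E\#(Y)$.

\begin{claim}
If $i-k+2$ is typical, then $Q[T\ge1]\ge(t(Y)-o(1))\pi\binom i{k-2}$.
\end{claim}
\begin{proof}
Apply Lemma~\ref{lem:transfer} to the set of all injections and to each of the $k!$ orderings of the edges. With exchangeability and Lemma~\ref{lem:stat}, this gives
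\[\E_QT=(t(Y)+o(1))\pi\binom i{k-2}.\]
Since $Q[T\ge1]\ge\E_QT-\E_QT(T-1)$ and $i\ge m/\log n$, it suffices to show that $\E_QT(T-1)\le n^{-\gamma}\pi m^{k-2}$.

Under $Q$, any $q$ slots take given values with probability at most $n^{-(1-\eta)q}$. Two copies use at most $4k$ slots, so at the price of a factor $n^{4k\eta}$ we may charge $n^{-1}$ for each slot. The first copy then contributes $O(\pi m^{k-2})$.

Let $F'$ be formed by the edges of the second copy which lie in rows of the first, so that $|F'|\ge2$. Each vertex of $F'$ either occupies a slot of the first copy, in which case its image is determined, or occupies a new slot in one of these rows, which pays for the choice of its image. So $F'$ contributes $O(1)$. If $|F'|<k$, the rest of the second copy contributes
\[O\big(n^{v-v(F')}(m/n^2)^{k-|F'|}\big)\le n^{-1/k+o(1)}\]
by \eqref{eq:bal}. If $F'=F$, the second copy must use a new slot, as it would otherwise equal the first. The vertex in that slot has degree at least $2$, so it also occupies another slot. Whether that slot is old or new, we save a factor $n^{-1}$. In both cases the required bound holds.
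\end{proof}

Substitute \eqref{eq:DV} into \eqref{eq:double}, using the claim where it applies and $Q[T\ge1]\ge0$ for the other $O(m/\log n)$ indices. We have
\[\sum_{j=l}^{m-1}\sum_{i<j}\binom i{k-2}=\binom mk-\binom lk.\]
So the terms $\beta\,\E_PT$ sum to at most $\beta\,\E\#(Y)$, and the terms $\pi\binom i{k-2}$ covered by the claim sum to at least $\mu(m)-\mu(l)-o(\mu(m))$. This is the desired inequality.
\end{proof}

\section{Concluding Remarks}

We have determined $\ex(\Gp,F^{(r)})$ asymptotically outside the window $\omega=\Theta(1)$, and located the sharp threshold for its structure. Large uniformity was needed for one purpose: emptying a slot affects only a $2/r$ proportion of the pairs in its row, so the charge $\eta\log n$ outweighs the copies that are lost. For even cycles and $K_{s,t}$ the exponents are known for much smaller $r$ \cite{MY,Nie,NS2}, which suggests the following.

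\begin{prob}
Does Theorem~\ref{thm:main} hold for even cycles whenever $r\ge4$, and for $K_{s,t}$ whenever $r\ge2s/3+2$?
\end{prob}

Our proof does not describe what happens at $p=(1+o(1))p^*$. The stars contribute at most about $a^{r-1}S$ edges and the rest of the subgraph at most about $(1-a)^{2-\alpha}M$. So when $S\sim M$, a mixture of the two is worse than either pure structure, and the transition may be very narrow.

\begin{prob}
Determine the width of the window around $p^*$ in which the largest $F^{(r)}$-free subgraph changes from one structure to the other.
\end{prob}

\begin{thebibliography}{99}
\bibitem{BMS} J. Balogh, R. Morris and W. Samotij. Independent sets in hypergraphs. \emph{J. Amer. Math. Soc.} 28 (2015), 669--709.
\bibitem{CG} D. Conlon and W. T. Gowers. Combinatorial theorems in sparse random sets. \emph{Ann. of Math.} 184 (2016), 367--454.
\bibitem{DK} B. DeMarco and J. Kahn. Mantel's theorem for random graphs. \emph{Random Structures Algorithms} 47 (2015), 59--72.
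\bibitem{ES} P. Erd\H{o}s and M. Simonovits. Supersaturated graphs and hypergraphs. \emph{Combinatorica} 3 (1983), 181--192.
\bibitem{FF} P. Frankl and Z. F\"uredi. Exact solution of some Tur\'an-type problems. \emph{J. Combin. Theory Ser. A} 45 (1987), 226--262.
\bibitem{GLMWZ} M. G\"o\"os, S. Lovett, R. Meka, T. Watson and D. Zuckerman. Rectangles are nonnegative juntas. \emph{SIAM J. Comput.} 45 (2016), 1835--1869.
\bibitem{Hos} I. Hoshen. Random Tur\'an theorem for the Fano plane. arXiv:2607.28071.
\bibitem{KKS} Y. Kohayakawa, B. Kreuter and A. Steger. An extremal problem for random graphs and the number of graphs with large even-girth. \emph{Combinatorica} 18 (1998), 101--120.
\bibitem{KS} G. Kozma and W. Samotij. Lower tails via relative entropy. \emph{Ann. Probab.} 51 (2023), 665--698.
\bibitem{MY} D. Mubayi and L. Yepremyan. On the random Tur\'an number of linear cycles. Preprint, 2023.
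\bibitem{Nie} J. Nie. Tur\'an theorems for even cycles in random hypergraph. \emph{J. Combin. Theory Ser. B} 167 (2024), 23--54.
\bibitem{NS1} J. Nie and S. Spiro. Random Tur\'an problems for hypergraph expansions. Preprint, 2024.
\bibitem{NS2} J. Nie and S. Spiro. Random Tur\'an problems for $K_{s,t}$ expansions. arXiv:2412.09367.
\bibitem{OAI} OpenAI. A counterexample to Sidorenko's conjecture. Preprint, github.com/openai/math, 2026.
\bibitem{PP} J. Park and H. T. Pham. A proof of the Kahn--Kalai conjecture. \emph{J. Amer. Math. Soc.} 37 (2024), 235--243.
\bibitem{ST} D. Saxton and A. Thomason. Hypergraph containers. \emph{Invent. Math.} 201 (2015), 925--992.
\bibitem{Sch} M. Schacht. Extremal results for random discrete structures. \emph{Ann. of Math.} 184 (2016), 333--365.
\end{thebibliography}

\end{document}
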